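\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\comin}{\delta^{\ast}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Exp}{\mathbb{E}}

\title[Spanning spheres: a short proof]{Spanning spheres in Dirac hypergraphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Illingworth, Lang, M\"uyesser, Parczyk, and Sgueglia proved that every tightly connected $k$-uniform hypergraph on $n$ vertices with minimum supported codegree at least $n/2+o(n)$ contains a spanning $(k-1)$-sphere. We give a short, self-contained proof of their theorem.

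The main point is that a suitable complete $k$-partite hypergraph can absorb almost as many vertices as it contains. As a result, one greedy procedure replaces both the tiling and the allocation stage of the original argument.
\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, a graph on $n\ge3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle, that is, a triangulated circle through all its vertices. Gowers and Conlon asked for an analogue for triangulated spheres (see~\cite{GHMN}). A \emph{copy of $\bS^{k-1}$} in a $k$-uniform hypergraph, or $k$-graph, $H$ is a simplicial complex homeomorphic to $\bS^{k-1}$ whose facets are edges of $H$. It is \emph{spanning} if it uses every vertex of $H$.

Georgakopoulos, Haslegrave, Montgomery, and Narayanan~\cite{GHMN} showed that minimum codegree $n/3+o(n)$ forces a spanning sphere in a $3$-graph. They also proposed a version in which only sets that lie in an edge need to have large degree. The \emph{minimum supported codegree} $\comin(H)$ is the least number of edges containing $S$, taken over all $(k-1)$-sets $S$ that lie in some edge. We call $H$ \emph{tightly connected} if it has no isolated vertices and any two edges are joined by a sequence of edges in which consecutive members share $k-1$ vertices. Their conjecture is that $\comin(H)\ge n/2$ forces a spanning sphere in every tightly connected $k$-graph on $n>k$ vertices. Illingworth, Lang, M\"uyesser, Parczyk, and Sgueglia~\cite{ILMPS} proved its asymptotic form.

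\begin{theorem}[\cite{ILMPS}]\label{thm:main}
Let $k\ge2$ and $\eps>0$, and let $n$ be sufficiently large in terms of $k$ and $\eps$. If $H$ is a tightly connected $k$-graph on $n$ vertices with $\comin(H)\ge(1/2+\eps)n$, then $H$ contains a spanning copy of $\bS^{k-1}$.
\end{theorem}

We give a new proof of Theorem~\ref{thm:main}. The case $k=2$ follows from Dirac's theorem. For $k\ge3$, we assume only the inequalities of Jensen and Hoeffding, and the facts that suspensions and connected sums of spheres are spheres.

To our knowledge, the proof in~\cite{ILMPS} is the only earlier one. It uses the method of blow-up covers of Lang~\cite{Lang} and of Lang and Sanhueza-Matamala~\cite{LS}. Allsop, Lamaison, Lang, and Rathke~\cite{ALLR} later used the main result of~\cite{LS} to find spanning spheres and surfaces under other degree conditions. Their route passes through tight Hamiltonicity, which for $k\ge3$ needs a larger supported codegree than Theorem~\ref{thm:main} provides (see~\cite[Section~1.2]{ILMPS}).

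\subsection{Proof outline}

\subsubsection*{Earlier approach}
The proof in~\cite{ILMPS} first shows that most vertex sets of a large fixed size inherit the degree condition. A hypergraph matching theorem and an iterated tiling argument then cover most of $H$ with blow-ups of small $k$-graphs that satisfy this condition. Two further families of blow-ups pick up the leftover vertices and link everything into a chain. Finally, a sphere is allocated to each blow-up, using a tight walk through all edges of the small $k$-graph, the theorems of Hall and Dirac, and a parity correction.

\subsubsection*{Our approach}
We cover $H$ with complete $k$-partite subgraphs instead. For $k=3$, consider a double pyramid over a cycle of length $2\ell$. Almost $2\ell$ chords can be drawn on the sphere while the cycle remains a bipartite plane graph, and each chord makes room for one more apex. So a structure on about $2\ell$ vertices can absorb \emph{any} number of suitable vertices from $0$ up to about $2\ell$. We call a slightly padded version of this structure a core.

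Now split the vertices at random into boundedly many layers of size $m$. The degree condition lets us pick cores greedily inside a layer until slightly more than half of it is used, and in doing so we can absorb any $m/2$ prescribed vertices. The unused vertices of the layer join a waiting list. Each layer thus has room for $m/2$ waiting vertices and contributes noticeably fewer, so the list shrinks until one last layer can clear it. We put this last layer on the list at the very start, and hence no vertex is left over. We do the same with one more layer, through which the cores are then connected.

In particular, we need no inheritance lemma for small subgraphs, no matching or tiling theorem, and no separate treatment of leftover vertices or parity.

\subsubsection*{Borrowed ideas}
Absorbing structures and a random reservoir for connections go back to R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. Double pyramids joined by small spheres appear, together with absorption, in~\cite{GHMN}. Handing a leftover from one random set to the next resembles iterative absorption (see~\cite{BGKLMO}). From~\cite{ILMPS} we take the use of suspensions and chains of octahedra, and the idea of connecting complete partite structures before choosing spheres inside them. Our Lemma~\ref{lem:connect} condenses ideas from Lemmata~3.3, 4.3 and~5.7 of that paper, and our Lemma~\ref{lem:sphere} extends its Lemma~5.4, which covers the cases $a=2$, $j\le1$. What is new here is the use of the full range of $j$, and the greedy covering of Section~\ref{sec:cover} that this permits.

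\subsection{Open problems}
Our proof needs the term $\eps n$ both to shrink the waiting list and to connect cores. It therefore does not settle the exact conjecture of~\cite{GHMN}. It would be interesting to know whether a variant of the covering procedure works at $\comin(H)\ge n/2$ when $H$ is far from extremal.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} states three key lemmata and deduces Theorem~\ref{thm:main} from them. Section~\ref{sec:tools} records two standard tools. The key lemmata are proved in Sections~\ref{sec:cover}, \ref{sec:connect} and~\ref{sec:geometry}.

\section{Preliminaries, key lemmata, and proof of the theorem}\label{sec:prelim}

\subsection{Notation and definitions}
We may assume that $k\ge3$ and $\eps\le1/2$. Set $\gamma=\eps/3$, and choose integers $t,\ell$ and a real $\beta>0$ with
\[
1/n\ll\beta\ll1/\ell\ll1/t\ll\gamma,1/k .
\]
As usual, this means that each quantity is sufficiently small in terms of those to its right. For the rest of the paper, $H$ is a $k$-graph as in Theorem~\ref{thm:main}, and $V$ is its vertex set.

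A set $S$ with $1\le|S|\le k-1$ is \emph{supported} if it lies in an edge. Every single vertex is supported, and this is our only use of tight connectivity. For supported $S$, let $N(S)$ be the set of vertices $v\notin S$ such that $S\cup\{v\}$ lies in an edge. We can extend $S$ to a supported $(k-1)$-set $S'$, and then $N(S')\subseteq N(S)$. Hence
\begin{equation}\label{eq:degree}
|N(S)|\ge(1/2+3\gamma)n\qquad\text{for every supported set }S.
\end{equation}
A \emph{layer} is a set $W\subseteq V$ with $|W|\ge\gamma n/4$ such that $|N(S)\cap W|\ge(1/2+2\gamma)|W|$ for every supported set $S$.

Let $B=(B_1,\dots,B_k)$ be a tuple of pairwise disjoint non-empty subsets of $V$, called \emph{parts}. A \emph{transversal} of $B$ is a set consisting of one vertex from each part. We call $B$ a \emph{box} if all its transversals are edges, and its \emph{shape} is $(|B_1|,\dots,|B_k|)$. A vertex $u$ is a \emph{twin} of $B$ if $\{u,x_2,\dots,x_k\}$ is an edge for all $x_2\in B_2,\dots,x_k\in B_k$. So adding any set of twins to $B_1$ gives another box. A \emph{core} is a box of shape
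\[
(t,\ t+\ell,\ t+\ell,\ t,\dots,t).
\]
A \emph{tube} from $e_0$ to $e_{2k}$ is a sequence $e_0,\dots,e_{2k}$ of pairwise disjoint edges in which any two consecutive edges are transversals of a common box.

From now on, a \emph{sphere} is a copy of $\bS^{k-1}$ in $H$. A \emph{chain} is a sequence of spheres in which the vertex sets of consecutive members intersect exactly in a common facet, and non-consecutive members are vertex-disjoint. A connected sum of two spheres is a sphere, so gluing the members one at a time gives the following.

\begin{fact}\label{fact:glue}
Taking all facets of the members of a chain, except the shared ones, gives a sphere on the union of their vertex sets.
\end{fact}

\subsection{Key lemmata}
The first lemma finds a place for every vertex, while keeping a layer free for connections.

\begin{lemma}[Covering]\label{lem:cover}
There are a layer $R$ and a family of vertex-disjoint cores in $V\setminus R$ with the following property. Every vertex outside these cores can be assigned to one of them, of which it is a twin, so that each core receives at most $2\ell$ vertices.
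\end{lemma}

The second lemma joins two boxes.

\begin{lemma}[Connecting]\label{lem:connect}
Let $A$ and $B$ be vertex-disjoint boxes whose parts have size at least $t-k$. Let $W$ be a set of at least $t$ vertices outside $A$ and $B$ such that $|N(S)\cap N(S')\cap W|\ge\gamma|W|$ for all supported sets $S$ and $S'$. Then there is a tube from a transversal of $A$ to a transversal of $B$ that has exactly $i$ vertices in each of $A_i$ and $B_i$ for every $i\in[k]$, and all its other vertices in $W$.
\end{lemma}

The third lemma shows that a core can absorb its twins.

\begin{lemma}[Spheres in boxes]\label{lem:sphere}
Let $a\ge2$, $b\ge0$ and $0\le j\le2b$ be integers. Let $f$ and $g$ be disjoint transversals of a box $B$ of shape $(a+j,a+b,a+b,a,\dots,a)$. Then there is a sphere on the vertex set of $B$ that has $f$ and $g$ as facets.
\end{lemma}

In particular, if $f$ and $g$ are disjoint transversals of any box, then the case $a=2$, $b=j=0$ gives a sphere on $f\cup g$ with facets $f$ and $g$. We call it an \emph{octahedron} between $f$ and $g$.

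\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a layer $R$, cores $B^1,\dots,B^p$ and an assignment as in Lemma~\ref{lem:cover}. A core has $2\ell+kt$ vertices and receives at most $2\ell$ more, so $2\le p\le n/\ell$. We read the indices of cores modulo $p$.

We first find vertex-disjoint tubes $T_1,\dots,T_p$ such that $T_h$ runs from a transversal of $B^h$ to a transversal of $B^{h+1}$, has exactly $i$ vertices in $B^h_i$ and exactly $k+1-i$ vertices in $B^{h+1}_i$ for every $i\in[k]$, and has all its other vertices in $R$. Suppose that $T_1,\dots,T_{h-1}$ have been found. Every part of $B^h$ and $B^{h+1}$ still has at least $t-k$ unused vertices. The set $W$ of unused vertices of $R$ satisfies $|R\setminus W|\le k(2k+1)n/\ell\le\gamma|R|$. As $R$ is a layer, all supported sets $S$ and $S'$ satisfy
\[
|N(S)\cap N(S')\cap W|\ge4\gamma|R|-\gamma|R|\ge\gamma|W|.
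\]
We obtain $T_h$ by applying Lemma~\ref{lem:connect} to $W$ and the unused portions of $B^h$ and $B^{h+1}$, with the parts of $B^{h+1}$ listed in reverse order.

Together, the tubes use exactly $k+1$ vertices from each part of each core. Let $f_h$ be the last edge of $T_{h-1}$, and let $g_h$ be the first edge of $T_h$. Delete from $B^h$ all vertices of tubes except those of $f_h\cup g_h$. Then add to its first part all vertices that are assigned to $B^h$ and lie in no tube. The result is a box of shape $(a+j,a+\ell,a+\ell,a,\dots,a)$, where $a=t-k+1$ and $0\le j\le2\ell$. By Lemma~\ref{lem:sphere}, there is a sphere $S_h$ on its vertex set with facets $f_h$ and $g_h$. The spheres $S_h$ are vertex-disjoint, they cover every vertex outside the tubes, and $S_h$ meets the tubes exactly in $f_h\cup g_h$.

Let $O_h^1,\dots,O_h^{2k}$ be octahedra between the consecutive edges of $T_h$. In the cyclic sequence
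\[
S_1,\,O_1^1,\dots,O_1^{2k},\ S_2,\,O_2^1,\dots,O_2^{2k},\ \dots,\ S_p,\,O_p^1,\dots,O_p^{2k},
\]
the vertex sets of cyclically consecutive members intersect exactly in a common facet, and all other pairs of members are vertex-disjoint. Discard $O_1^2$, whose vertices also lie in $O_1^1$ and $O_1^3$. What remains is a chain from $O_1^3$ round to $O_1^1$ that covers $V$. Fact~\ref{fact:glue} turns it into a spanning sphere.
\end{proof}

\section{Tools}\label{sec:tools}

\subsection{Concentration}
Layers come from Hoeffding's inequality for sampling without replacement.

\begin{lemma}[\cite{Hoeffding}]\label{lem:hoeffding}
Let $X\subseteq V$, and let $W$ be a uniformly random $m$-subset of $V$. Then $|X\cap W|<(|X|/n-\gamma)m$ holds with probability at most $e^{-2\gamma^2m}$.
\end{lemma}

\subsection{Products in dense sets}
We also use a counting form of a theorem of Erd\H{o}s~\cite{Erdos}, and we include its standard proof.

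\begin{lemma}\label{lem:erdos}
Let $r,s\ge1$ be integers and let $0<d\le1$. Let $X_1,\dots,X_r$ be finite sets, not necessarily distinct, of size at least $rs^2d^{-s^r}$. Let $E\subseteq X_1\times\dots\times X_r$ with $|E|\ge d\prod_i|X_i|$. If $Y_i\subseteq X_i$ are independent uniformly random $s$-subsets, then $Y_1\times\dots\times Y_r\subseteq E$ with probability at least $d^{s^r}/2$.
\end{lemma}

\begin{proof}
Sample $s$ elements from each of $X_1,\dots,X_i$ and one element from each of $X_{i+1},\dots,X_r$, all uniformly and independently. Let $p_i$ be the probability that all $s^i$ resulting tuples lie in $E$. In the experiment that defines $p_{i-1}$, let $Z$ be the probability of success conditional on all samples except the one from $X_i$. By Jensen's inequality, $p_i=\Exp[Z^s]\ge(\Exp Z)^s=p_{i-1}^s$. Since $p_0\ge d$, we get $p_r\ge d^{s^r}$.

In the experiment that defines $p_r$, the probability that two samples for the same coordinate coincide is at most $r\binom s2/\min_i|X_i|\le d^{s^r}/2$. Conditional on no such coincidence, the samples form independent uniformly random $s$-subsets, and the lemma follows.
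\end{proof}

Note that if every tuple in $E$ has distinct entries, then non-empty sets $Y_1,\dots,Y_r$ whose product lies in $E$ are pairwise disjoint.

\section{Covering with cores}\label{sec:cover}

In this section we prove Lemma~\ref{lem:cover}. We start with what a single layer can do.

\begin{lemma}[One layer]\label{lem:layer}
Let $W$ be a layer of size $m$, and let $U\subseteq V$ with $|U|\le m/2$. Then $W$ contains vertex-disjoint cores that cover at least $(1/2+\gamma)m$ vertices, such that every vertex of $U$ can be assigned to one of these cores, of which it is a twin, with each core receiving at most $2\ell$ vertices.
\end{lemma}

Here $U$ may intersect $W$, and an assigned vertex may also lie in a core.

\begin{proof}
The cores are supplied by the following claim.

\begin{claim}\label{claim:core}
Let $W'\subseteq W$ with $|W\setminus W'|\le(1/2+\gamma)m$, and let $U'\subseteq V$. Then $W'$ contains a core that has at least $\beta|U'|$ twins in $U'$.
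\end{claim}

\begin{proof}
As $W$ is a layer, $|N(S)\cap W'|\ge\gamma m$ for every supported set $S$. In particular, $|W'|\ge\gamma m\ge\gamma^2n/4$. For $u\in V$, let $E_u$ be the set of tuples $(x_1,\dots,x_k)\in(W')^k$ for which both $\{u,x_2,\dots,x_k\}$ and $\{x_1,\dots,x_k\}$ are edges. We can build such a tuple by choosing $x_i\in N(\{u,x_2,\dots,x_{i-1}\})\cap W'$ for $i=2,\dots,k$ in turn, and then $x_1\in N(\{x_2,\dots,x_k\})\cap W'$. Hence $|E_u|\ge(\gamma m)^k\ge\gamma^k|W'|^k$.

Let $Y_1,\dots,Y_k$ be independent uniformly random $(t+\ell)$-subsets of $W'$. By Lemma~\ref{lem:erdos}, for each $u\in V$ we have $Y_1\times\dots\times Y_k\subseteq E_u$ with probability at least $\beta$. In that event, $(Y_1,\dots,Y_k)$ is a box and $u$ is a twin of it. By averaging, some outcome is a box with at least $\beta|U'|$ twins in $U'$. Shrinking its parts gives the required core.
\end{proof}

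While fewer than $(1/2+\gamma)m$ vertices of $W$ lie in chosen cores, perform the following step. Let $W'$ be the set of vertices of $W$ outside the chosen cores, and let $U'$ be the set of unassigned vertices of $U$. Choose a core as in Claim~\ref{claim:core}, and assign to it $\min\{2\ell,\lceil\beta|U'|\rceil\}$ of its twins in $U'$. Since $kt\le2\gamma\ell$ and $m\ge\gamma n/4$ is large, the number of steps is at least
\begin{equation}\label{eq:steps}
\frac{(1/2+\gamma)m}{2\ell+kt}\ \ge\ \frac{1+2\gamma}{1+\gamma}\cdot\frac m{4\ell}\ >\ \frac m{4\ell}+\frac{2\ell}\beta .
\end{equation}

Suppose that some vertex of $U$ is never assigned. Then every step assigns at least one vertex. At most $|U|/(2\ell)\le m/(4\ell)$ steps assign $2\ell$ vertices. Every other step begins with $|U'|<2\ell/\beta$, so there are at most $2\ell/\beta$ other steps. This contradicts~\eqref{eq:steps}.
\end{proof}

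\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $L=\lceil3/\gamma\rceil$, and let $m$ be the largest even integer with $(L+2)m\le n$. Then $n\le(L+3)m\le4m/\gamma$. Choose pairwise disjoint $m$-sets $R,W_1,\dots,W_{L+1}\subseteq V$ uniformly at random. By~\eqref{eq:degree} and Lemma~\ref{lem:hoeffding}, the probability that one of them is not a layer is at most $(L+2)n^ke^{-2\gamma^2m}<1$. Fix a choice in which all of them are layers.

We keep track of a set of waiting vertices, starting with
\[
U_0=V\setminus(W_1\cup\dots\cup W_L).
\]
Note that $U_0$ contains $R$ and $W_{L+1}$, and that $|U_0|\le3m$. For $i=1,\dots,L$ in turn, apply Lemma~\ref{lem:layer} to the layer $W_i$ and a set of $\min\{|U_{i-1}|,m/2\}$ vertices of $U_{i-1}$. Obtain $U_i$ from $U_{i-1}$ by removing the vertices just assigned and adding the vertices of $W_i$ that lie in no chosen core. Then
\[
|U_i|\le\max\{|U_{i-1}|-m/2,\,0\}+(1/2-\gamma)m\le\max\{|U_{i-1}|-\gamma m,\,m/2\}.
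\]
Since $L\gamma m\ge3m$, it follows that $|U_L|\le m/2$. So a final application of Lemma~\ref{lem:layer} assigns all of $U_L$ to cores in $W_{L+1}$.

The chosen cores are vertex-disjoint and avoid $R$. The sets $U_0,W_1,\dots,W_L$ partition $V$, so every vertex outside the cores joined the waiting set exactly once, and was later assigned. Cancelling the assignments of those vertices of $W_{L+1}$ that lie in cores completes the proof.
\end{proof}

\section{Connecting boxes}\label{sec:connect}

To prove Lemma~\ref{lem:connect}, we move from $A$ and from $B$ to a common box in $W$, replacing one part at a time.

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Let $E$ be the set of tuples
\[
(a_1,\dots,a_k,\,b_1,\dots,b_k,\,c_1,\dots,c_k)\in\prod_{i=1}^kA_i\times\prod_{i=1}^kB_i\times W^k
\]
such that, for every $0\le i\le k$,
\begin{equation}\label{eq:walk}
\{c_1,\dots,c_i,a_{i+1},\dots,a_k\}\quad\text{and}\quad\{c_1,\dots,c_i,b_{i+1},\dots,b_k\}\quad\text{are edges.}
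\end{equation}
Every choice of the first $2k$ entries satisfies~\eqref{eq:walk} for $i=0$. If~\eqref{eq:walk} holds for $i-1$, then the $(k-1)$-sets
\[
\{c_1,\dots,c_{i-1},a_{i+1},\dots,a_k\}\quad\text{and}\quad\{c_1,\dots,c_{i-1},b_{i+1},\dots,b_k\}
\]
are supported, so at least $\gamma|W|$ choices of $c_i\in W$ satisfy~\eqref{eq:walk} for $i$. Hence $E$ has density at least $\gamma^k$. Moreover, every tuple in $E$ has distinct entries. As $1/t\ll\gamma,1/k$, Lemma~\ref{lem:erdos} gives pairwise disjoint $2k$-sets $A_i'\subseteq A_i$, $B_i'\subseteq B_i$ and $C_i\subseteq W$, for $i\in[k]$, whose product lies in $E$.

For $0\le i\le k$, define
\[
D^i=(C_1,\dots,C_i,A'_{i+1},\dots,A'_k)\quad\text{and}\quad D^{2k-i}=(C_1,\dots,C_i,B'_{i+1},\dots,B'_k).
\]
By~\eqref{eq:walk}, the tuples $D^0,\dots,D^{2k}$ are boxes. Each of $A_i'$ and $B_i'$ occurs in exactly $i$ of them, and each $C_i$ occurs in fewer than $2k$. So we can choose pairwise disjoint transversals $e_0,\dots,e_{2k}$ of $D^0,\dots,D^{2k}$, and these use exactly $i$ vertices from each of $A_i$ and $B_i$. Two consecutive boxes differ in only one part, so their partwise union is again a box. Thus $e_0,\dots,e_{2k}$ is a tube.
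\end{proof}

\section{A geometric observation}\label{sec:geometry}

It remains to construct the spheres of Lemma~\ref{lem:sphere}.

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
We use induction on $a$, starting with $a=2$. Draw a cycle with vertices $0,1,\dots,2b+3$ along the equator of $\bS^2$. For $1\le i\le b$, draw the chord $\{i,\,2b+3-i\}$ in the northern hemisphere and the chord $\{i+1,\,2b+4-i\}$ in the southern hemisphere. The chords in each hemisphere are nested, so they can be drawn without crossings, and none of them is an edge of the cycle. The ends of a northern chord sum to $2b+3$, and those of a southern chord sum to $2b+5$. So the $2b$ chords are distinct, and each joins an even vertex to an odd one.

Keep the cycle and any $j$ of the chords. This is a simple bipartite graph that divides $\bS^2$ into $j+2$ discs, each bounded by a cycle. Place a new vertex in each disc and join it to all vertices on the boundary of that disc. We obtain a triangulation of $\bS^2$ in which every triangle has one new, one even and one odd vertex. These three classes have sizes $2+j$, $2+b$ and $2+b$. Moreover, the northern triangle on $\{0,1\}$ is disjoint from the southern triangle on $\{2,3\}$.

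Now suspend this triangulation $k-3$ times. Each suspension adds a class $\{u,v\}$ of two new vertices and replaces every facet $F$ by $F\cup\{u\}$ and $F\cup\{v\}$. It yields a triangulated sphere of dimension one higher, which again has two disjoint facets. We end with a triangulation of $\bS^{k-1}$ whose $k$ classes have the same sizes as the parts of $B$, and whose facets have one vertex in each class. Map each class bijectively to the corresponding part of $B$, in such a way that two disjoint facets go to $f$ and $g$. This settles the case $a=2$.

For $a\ge3$, choose a transversal $f'$ of $B$ that is disjoint from $f\cup g$. By induction, there is a sphere with facets $f'$ and $g$ on the vertices of $B$ outside $f$. By Fact~\ref{fact:glue}, gluing it along $f'$ to an octahedron between $f$ and $f'$ gives the required sphere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALLR}
J.~Allsop, A.~Lamaison, R.~Lang, and S.~Rathke, \emph{Spanning components and surfaces under minimum vertex degree}, arXiv:2512.24242.

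\bibitem{BGKLMO}
B.~Barber, S.~Glock, D.~K\"uhn, A.~Lo, R.~Montgomery, and D.~Osthus, \emph{Minimalist designs}, Random Structures Algorithms \textbf{57} (2020), 47--63.

\bibitem{Dirac}
G.~A. Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem{Erdos}
P.~Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{GHMN}
A.~Georgakopoulos, J.~Haslegrave, R.~Montgomery, and B.~Narayanan, \emph{Spanning surfaces in $3$-graphs}, J. Eur. Math. Soc. \textbf{24} (2022), 303--339.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{ILMPS}
F.~Illingworth, R.~Lang, A.~M\"uyesser, O.~Parczyk, and A.~Sgueglia, \emph{Spanning spheres in Dirac hypergraphs}, arXiv:2407.06275.

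\bibitem{Lang}
R.~Lang, \emph{Tiling dense hypergraphs}, arXiv:2308.12281.

\bibitem{LS}
R.~Lang and N.~Sanhueza-Matamala, \emph{A hypergraph bandwidth theorem}, arXiv:2412.14891.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, \emph{An approximate Dirac-type theorem for $k$-uniform hypergraphs}, Combinatorica \textbf{28} (2008), 229--260.

\end{thebibliography}

\end{document}
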